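\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dlat}{\mathsf{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\title[Locally optimal lattices over every real number field]{Dual-extreme and extreme symplectic lattices over every real number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1995, Berg\'e proved that a lattice which locally maximizes the product of its minimum and the minimum of its dual is, up to scaling, defined over a real number field. We prove the converse: every real number field is the field of definition of such a dual-extreme lattice, and the product of the two minima can generate any prescribed subfield.

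Every real number field is also the field of definition of a locally densest symplectic lattice. As a corollary, a principally polarized abelian variety at which the Buser--Sarnak invariant has a local maximum need not have complex multiplication, and need not be defined over $\overline{\QQ}$.
\end{abstract}

\maketitle

\section{Introduction}
The locally densest lattice packings of balls are rational objects. Korkine and Zolotarev~\cite{KZ} showed in 1877 that the Gram matrix of such an \emph{extreme} lattice is determined by the linear equations that its minimal vectors impose, so it is proportional to an integer matrix. Voronoi~\cite{Vo} then characterized the extreme lattices as those that are perfect and eutactic.

Rationality can fail once the dual lattice takes part in the optimization. In 1989 Berg\'e and Martinet~\cite{BM89} introduced the invariant $\gamma'$, the product of the lengths of a shortest vector of a lattice and a shortest vector of its dual. They called its local maxima \emph{dual-extreme} and proved an analogue of Voronoi's characterization. The equations now involve both the Gram matrix and its inverse, and it can happen that neither lattice is perfect~\cite{Ma97}. Berg\'e~\cite{Be95} showed that there are still only finitely many dual-extreme lattices in each dimension up to similarity, and that each is defined over a number field. In 2000 she published the first irrational example, in dimension $5$~\cite{Be00}; see also~\cite{Ma03}. This leaves open which number fields occur. We are not aware of an earlier example of degree greater than two.

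In this work we show that there is no restriction at all.

\begin{theorem}\label{thm:dual}
Let $F\subseteq K\subset\RR$ be number fields. In infinitely many dimensions there is a dual-extreme lattice with field of definition $K$ for which $\QQ(\gamma'^2)=F$.
\end{theorem}

Together with Berg\'e's theorem this gives a complete answer.

\begin{corollary}\label{cor:fields}
A subfield of $\RR$ is the field of definition of a dual-extreme lattice if and only if it has finite degree over $\QQ$.
\end{corollary}

The same question arises for symplectic lattices, the period lattices of principally polarized abelian varieties. Their minimum was studied by Buser and Sarnak~\cite{BS}, and Voronoi's theory was extended to them by Berg\'e and Martinet~\cite{BM95} and by Bavard~\cite{Ba97,Ba05}. The classical local maxima, such as $\mathsf{A}_2$, $\Dlat_4$, $\mathsf{E}_8$ and the Leech lattice, are rational, and their abelian varieties therefore have complex multiplication. Neither property holds in general.

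\begin{theorem}\label{thm:symp}
Let $K\subset\RR$ be a number field. In infinitely many dimensions there is an extreme symplectic lattice with field of definition $K$.
\end{theorem}

\begin{corollary}\label{cor:cm}
For infinitely many $g$, the Buser--Sarnak invariant has a local maximum at a $g$-dimensional principally polarized abelian variety that cannot be defined over $\overline{\QQ}$. In particular, this variety does not have complex multiplication.
\end{corollary}

The proofs first ignore the requirement that the vectors which certify local optimality be minimal vectors of a lattice. Without it, every number field can be reached by a convexity argument. We then restore the requirement by adding coordinates. The dimensions that result are very large, and we make no claim about global maxima.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the definitions and the optimality criterion. In Section~\ref{sec:core} we construct certificates of optimality over a given field. In Section~\ref{sec:bw} we collect some properties of the Barnes--Wall lattices, which we use in Section~\ref{sec:lift} to make the vectors of a certificate minimal in the lattice they generate. In Section~\ref{sec:glue} we enlarge these lattices to a dual pair or to a symplectic lattice. The theorems are proved in Section~\ref{sec:results}.

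\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and their duals}
For a real symmetric matrix $H$ we write $H[x]=x^tHx$, and we write $|x|^2=x^tx$. A \emph{lattice} is a pair $(L,Q)$, where $L$ is the $\ZZ$-span of a basis of $\QQ^n$ and $Q$ is a real positive definite matrix. We call $Q[x]$ the \emph{norm} of $x$ and denote the least norm of a nonzero vector of $L$ by $\min(L,Q)$. The dual lattice is $(L^*,Q^{-1})$, where $L^*=\{y\in\QQ^n: x^ty\in\ZZ\text{ for all }x\in L\}$. The $\ZZ$-span of a set $X$ is denoted by $\gen X$.

The \emph{field of definition} of $(L,Q)$ is the field generated by the ratios of the nonzero entries of a Gram matrix. Since $L\subset\QQ^n$, it is also generated by the ratios of the nonzero entries of $Q$.

\begin{definition}[Dual-extreme lattice]
The Berg\'e--Martinet invariant is given by
$$\gamma'(L,Q)^2=\min(L,Q)\cdot\min(L^*,Q^{-1}).$$
The lattice $(L,Q)$ is \emph{dual-extreme} if $\gamma'(L,\cdot)$ has a local maximum at $Q$.
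\end{definition}

Let $\Omega$ be an invertible rational skew-symmetric matrix. We call $Q$ \emph{compatible} with $\Omega$ if $(\Omega^{-1}Q)^2=-I$, that is, if $Q\Omega^{-1}Q=-\Omega$.

\begin{definition}[Extreme symplectic lattice]
A triple $(L,Q,\Omega)$ is a \emph{symplectic lattice} if the form $x^t\Omega x'$ is integral and unimodular on $L$ and $Q$ is compatible with $\Omega$. It is \emph{extreme} if $\min(L,\cdot)$ has a local maximum at $Q$ among the forms compatible with $\Omega$.
\end{definition}

For a symplectic lattice, the torus $\RR^n/L$ with the complex structure $\Omega^{-1}Q$ is a principally polarized abelian variety, and $\min(L,Q)$ is its \emph{Buser--Sarnak invariant}. The compatible forms make up the Siegel space, so extreme symplectic lattices correspond to local maxima of this invariant on the moduli space.

\begin{problem}
Which fields are fields of definition of dual-extreme lattices? Which number fields occur for extreme symplectic lattices?
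\end{problem}

The lattice $\Dlat_n$ consists of the vectors of $\ZZ^n$ with even coordinate sum, and is generated by its \emph{roots} $\pm e_i\pm e_j$, $i\neq j$. For $n\geq3$ we use two elementary facts. The sum of $H[v]$ over all roots $v$ is a positive multiple of $\Tr H$, and if $H[v]=0$ for all roots then $H=0$.

\subsection{Locked configurations}
\begin{definition}[Shell and defect]
A \emph{shell} for $Q$ is a finite set $X=-X\subset\QQ^n$ which spans $\RR^n$ and on which $Q[x]$ takes a constant value, denoted by $Q[X]$. Its \emph{defect} is
$$\rho(X)=Q[X]/\min(\gen X,Q)\geq1.$$
\end{definition}

The next definition restates the conditions of perfection and eutaxy from~\cite{BM89,BM95} for shells that need not consist of minimal vectors.

\begin{definition}[Locked configuration]
A \emph{dual configuration} $(Q,X,Y)$ consists of a shell $X$ for $Q$ and a shell $Y$ for $Q^{-1}$. It is \emph{locked} if $H=0$ is the only symmetric matrix with
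\begin{equation}\label{eq:dual}
H[x]\geq0\quad(x\in X),\qquad H[Q^{-1}y]\leq0\quad(y\in Y).
\end{equation}
A \emph{symplectic configuration} $(Q,\Omega,X)$ consists of a form $Q$ compatible with $\Omega$ and a shell $X$ for $Q$. It is \emph{locked} if $H=0$ is the only symmetric matrix with
\begin{equation}\label{eq:symp}
H[x]\geq0\quad(x\in X),\qquad H\Omega^{-1}Q+Q\Omega^{-1}H=0.
\end{equation}
\end{definition}

A dual configuration stays locked if $Q$ is scaled by a positive real number or $Y$ by a positive rational number. The substitution $H\mapsto-QHQ$ shows that $(Q^{-1},Y,X)$ is then locked as well. A symplectic configuration stays locked if $Q$ and $\Omega$ are scaled by the same positive rational number.

\begin{lemma}[Optimality criterion]\label{lem:criterion}
If $(Q,X,Y)$ is locked, and $X$ and $Y$ consist of minimal vectors of $(L,Q)$ and $(L^*,Q^{-1})$, then $(L,Q)$ is dual-extreme. If $(Q,\Omega,X)$ is locked and $X$ consists of minimal vectors of a symplectic lattice $(L,Q,\Omega)$, then this lattice is extreme.
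\end{lemma}
\begin{proof}
Suppose that $Q_\nu\to Q$ and $\gamma'(L,Q_\nu)>\gamma'(L,Q)$. As the minimum is continuous, we may rescale so that $\min(L,Q_\nu)=\min(L,Q)$. Then $Q_\nu[x]\geq Q[x]$ on $X$ and $Q_\nu^{-1}[y]\geq Q^{-1}[y]$ on $Y$. Let $H\neq0$ be a limit point of $(Q_\nu-Q)/\|Q_\nu-Q\|$. The derivative of $Q^{-1}$ in the direction $H$ is $-Q^{-1}HQ^{-1}$, so $H$ satisfies~\eqref{eq:dual}, a contradiction. In the same way, compatible forms $Q_\nu\to Q$ of larger minimum give a nonzero solution of~\eqref{eq:symp}.
\end{proof}

\subsection{Reed--Muller codes}
The \emph{weight} $\wt(f)$ of a function $f\colon\FF_2^m\to\FF_2$ is the size of its support. A nonzero function of degree at most $d$ has weight at least $2^{m-d}$~\cite[Ch.~13]{MS}. We also need the following case of a theorem of Kasami and Tokura.

\begin{lemma}[{\cite{KT}, see also \cite[Ch.~15]{MS}}]\label{lem:kt}
Let $f$ have degree $4$ and weight less than $2^{m-3}$. In suitable affine coordinates $\eta_1,\dots,\eta_m$, either $f=\eta_1f'$ with $f'$ of degree $3$ in the other coordinates, or $f=\eta_1\eta_2\eta_3\eta_4+\eta_5\eta_6\eta_7\eta_8$.
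\end{lemma}

The part of degree $4$ of such a function is an element of the fourth exterior power of the space of linear forms. This \emph{leading form} does not depend on the choice of affine coordinates.

\section{Locked configurations over a number field}\label{sec:core}
Fix a number field $K=\QQ(\theta)\subset\RR$ with $\theta>0$. Write $K_\RR=K\otimes_\QQ\RR=\RR\times K'$, where the first projection $\iota$ extends the inclusion $K\subset\RR$. To distinguish a real number $q\in K$ from its image in $K_\RR$, we denote the image by $[q]$. These images are dense in $K_\RR$. Put
$$W=\{(z,z')\in K_\RR\times K_\RR:\iota(z)=\iota(z')\},\qquad \Phi(q)=\big([q],\,q^2[q^{-1}]\big)\in W$$
for positive $q\in K$. Here $q^2$ acts as a real scalar.

\begin{lemma}\label{lem:cone}
Every $(z,z')\in W$ with $\iota(z)>0$ can be written as $\sum_{j=1}^pa_j\Phi(q_j)$ with real $a_j>0$ and positive $q_j\in K$, such that the $\Phi(q_j)$ span $W$ and $1,\theta,\theta+1$ are among the $q_j$.
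\end{lemma}
\begin{proof}
Identify $W$ with $\RR\times K'\times K'$. If $[q]=(q,q')$ then $\Phi(q)=(q,q',q^2q'^{-1})$. Suppose that a linear functional $(c,\varphi,\psi)$ is nonnegative on all $\Phi(q)$. By density,
$$cq+\varphi(q')+q^2\psi(q'^{-1})\geq0$$
for all real $q>0$ and all invertible $q'\in K'$. Replace $q'$ by $uq'$ with $u$ real. Letting $u\to\pm\infty$ gives $\varphi=0$, and letting $u\to0^{\pm}$ gives $\psi=0$. Hence the convex cone generated by the $\Phi(q)$ has the half-space $\iota\geq0$ as its closure. Being convex, it contains the open half-space. Now take finitely many $\Phi(q)$ that span $W$ and include the three prescribed ones, subtract a small positive multiple of their sum from $(z,z')$, and write the remainder as an element of the cone.
\end{proof}

\begin{lemma}\label{lem:core}
For every positive $\alpha\in K$ there is a locked dual configuration $(D,X,Y)$ with $D[X]=\alpha$ and $D^{-1}[Y]=1$, where $D$ is a diagonal matrix over $K$ with $1,\theta,\theta+1$ among its entries.
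\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cone} to $([\alpha],\alpha[1])$ and put $b_j=a_jq_j^2/\alpha$. Define linear maps $f,g\colon\RR^p\to K_\RR$ by $f(e_j)=[q_j]$ and $g(e_j)=[q_j^{-1}]$. Then $f(a)=[\alpha]$ and $g(b)=[1]$. Both maps are defined over $\QQ$, so rational points are dense in the affine spaces $f^{-1}([\alpha])$ and $g^{-1}([1])$. We can therefore choose a finite set $\cA\subset\QQ_{>0}^p$ with affine hull $f^{-1}([\alpha])$, such that $a$ is a convex combination of $\cA$ with all coefficients positive. Choose $\cB$ in the same way for $b$ and $g^{-1}([1])$.

Let $h\in\RR^p$ and $\tilde h_j=h_j/q_j^2$. We claim that
\begin{equation}\label{eq:scalar}
a'^th\geq0\ \ (a'\in\cA)\quad\text{and}\quad b'^t\tilde h\leq0\ \ (b'\in\cB)\qquad\Longrightarrow\qquad h=0.
\end{equation}
Indeed, $0\leq a^th=\alpha\,b^t\tilde h\leq0$, so all these inequalities are equalities. Thus $h$ is orthogonal to $\ker f$ and $\tilde h$ to $\ker g$. This means that $h_j=\varphi([q_j])$ and $\tilde h_j=\psi([q_j^{-1}])$ for some linear functionals $\varphi,\psi$ on $K_\RR$. The functional $\varphi(z)-\psi(z')$ vanishes on every $\Phi(q_j)$, hence on $W$. Taking $z'=0$ shows that $\varphi$ vanishes on $\ker\iota$, so $h_j=cq_j$ for a constant $c$. Finally $0=a^th=c\alpha$, which proves~\eqref{eq:scalar}.

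Choose a positive integer $d$ such that all $d^2a'_j$ and $d^2b'_j$, for $a'\in\cA$ and $b'\in\cB$, are integers greater than $1$. Let $\ell$ be an integer larger than all of them, and put $D=q_1I_\ell\oplus\dots\oplus q_pI_\ell$. Say that a vector has \emph{type} $a'$ if its entries lie in $\{0,\pm1/d\}$ and exactly $d^2a'_j$ entries of its $j$-th block are nonzero. Let $X$ consist of all vectors with type in $\cA$, and $Y$ of all vectors with type in $\cB$. These are shells with $D[X]=\alpha$ and $D^{-1}[Y]=1$.

Suppose that $H$ satisfies~\eqref{eq:dual}, and let $h_j$ be the average of its diagonal entries in block $j$. The average of $H[x]$ over the vectors of type $a'$ is $a'^th$, and that of $H[D^{-1}y]$ over the vectors of type $b'$ is $b'^t\tilde h$. By~\eqref{eq:scalar} we have $h=0$, and so $H[x]=0$ for all $x\in X$. Any two coordinates lie in the support of some $x\in X$. Varying the signs of $x$ shows that $H$ is diagonal. Moving one nonzero entry of $x$ within its block shows that the diagonal is constant on each block. As $h=0$, we get $H=0$.
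\end{proof}

\begin{lemma}\label{lem:coresymp}
Let $(D,X,Y)$ be given by Lemma~\ref{lem:core} with $\alpha=1$. Put
$$Q=\begin{pmatrix}D&0\\0&D^{-1}\end{pmatrix},\qquad\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix},$$
and let $\tilde X$ consist of the vectors $(x,0)$, $(0,y)$ and $(\frac35x,\frac45y)$ with $x\in X$, $y\in Y$. Then $(Q,\Omega,\tilde X)$ is a locked symplectic configuration with $Q[\tilde X]=1$.
\end{lemma}
\begin{proof}
Compatibility and the value of the norm are immediate. Let $H=\left(\begin{smallmatrix}H_1&B\\B^t&H_2\end{smallmatrix}\right)$ satisfy~\eqref{eq:symp}. The upper right block of the equation there gives $H_2=-D^{-1}H_1D^{-1}$. The vectors $(x,0)$ and $(0,y)$ then show that $H_1$ satisfies~\eqref{eq:dual}, so $H_1=H_2=0$. The remaining vectors give $x^tBy\geq0$ on $X\times Y$. Both sets are symmetric and spanning, so $B=0$.
\end{proof}

\section{The Barnes--Wall lattices}\label{sec:bw}
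Let $t\geq1$, let $m\geq4t$ be even, and put $N=2^m$ and $\tau=N/4$. We view $\RR^N$ as the space of functions on $\{0,1\}^m$. The monomials $\xi_T=\prod_{i\in T}\xi_i$ in the coordinate functions, for $T\subseteq\{1,\dots,m\}$, form a basis of $\ZZ^N$. Fix disjoint sets $T_1,\dots,T_t$ of size $4$ and put
$$\Lambda=\bigoplus_T2^{\lfloor|T|/2\rfloor}\ZZ\,\xi_T,\qquad M=\Lambda+\sum_{j=1}^t2\ZZ\,\xi_{T_j}.$$
Here $\Lambda$ is the lattice of Barnes and Wall~\cite{BW}. Let $\cl\colon M\to\FF_2^t$ be the homomorphism with kernel $\Lambda$ that sends $2\xi_{T_j}$ to the $j$-th unit vector. We have
\begin{equation}\label{eq:sandwich}
2^{m/2}\ZZ^N\subset\sqrt\tau\,\Dlat_N\subset\Lambda\subset\Dlat_N .
\end{equation}
For the middle inclusion, note that $\sqrt\tau=2^{m/2-1}$, and that the coefficient of $\xi_1\cdots\xi_m$ in an integer vector has the parity of its coordinate sum.

\subsection{Short vectors}
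\begin{lemma}\label{lem:classes}
Let $v\in M$ be nonzero, and let $\sigma$ be the number of nonzero entries of $\cl(v)$. Then $|v|^2\geq\tau$ if $\sigma=1$, $|v|^2\geq\frac{15}8\tau$ if $\sigma=2$, and $|v|^2\geq2\tau$ otherwise.
\end{lemma}
\begin{proof}
Write $v=2^av'$, where $v'\in\ZZ^N$ has nonzero reduction $f$ modulo $2$. Then $|v|^2\geq4^a\wt(f)$. Unless $a=1$ and $\sigma\geq1$, the function $f$ has degree at most $2a+1$, and so $|v|^2\geq4^aN/2^{2a+1}=2\tau$.

Now let $a=1$ and $\sigma\geq1$. Then $f$ has degree $4$, so $|v|^2\geq4N/16=\tau$. Its leading form $\omega$ is a sum of $\sigma$ monomials in disjoint sets of variables. Suppose that $\sigma\geq2$ and $|v|^2<2\tau$, so that Lemma~\ref{lem:kt} applies. No nonzero linear form $\eta$ satisfies $\eta\wedge\omega=0$, which excludes the first case of that lemma. The smallest space of linear forms in which $\omega$ can be written has dimension $4\sigma$. So the second case forces $\sigma=2$, and it gives $\wt(f)=15N/128$.
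\end{proof}

The vectors in the next lemma are among the usual minimal vectors in the theory of these lattices; see~\cite{BW,NRS}.

\begin{lemma}[Frames]\label{lem:frames}
For each $j$, the coset $2\xi_{T_j}+\Lambda$ contains a set $\cF_j$ which consists of an orthogonal basis of $\RR^N$ with $|u|^2=\tau$, together with its negatives.
\end{lemma}
\begin{proof}
Take the functions
$$u=\pm2\prod_{i\in S}\xi_i\prod_{i\in T_j\setminus S}(1-\xi_i)\prod_{i\in R}(1-2\xi_i),\qquad S\subseteq T_j,\quad R\cap T_j=\emptyset .$$
Up to sign there are $N$ of them, they are pairwise orthogonal, and $|u|^2=4N/16$. For $S'\subseteq T_j$ and $R'\subseteq R$, the coefficient of $\xi_{S'\cup R'}$ in $u$ is $0$ or $\pm2^{1+|R'|}$. We have $1+|R'|\geq\lfloor(|S'|+|R'|)/2\rfloor$ except for the monomial $\xi_{T_j}$, whose coefficient is $\pm2$.
\end{proof}

\subsection{A complex structure with prescribed denominator}
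\begin{lemma}\label{lem:twist}
For every positive multiple $\Delta$ of $N$ there is a rational orthogonal matrix $J$ with $J^2=-I$ such that $\Delta\,a^tJb\in\ZZ$ for all $a,b\in\Lambda^*$, and $\Delta\,a^tJb=1$ for some $a,b\in\ZZ^N$.
\end{lemma}
\begin{proof}
Define a signed permutation $J_0$ by $(J_0v)(\xi)=(1-2\xi_1)\,v(1-\xi_1,\xi_2,\dots,\xi_m)$. Then $J_0^2=-I$ and $J_0^t=-J_0$. For $1\notin T$ it maps $\xi_T$ to $\xi_T-2\xi_1\xi_T$ and $\xi_1\xi_T$ to $\xi_T-\xi_1\xi_T$, so it preserves $\Lambda$.

By the four squares theorem there is $w'\in\ZZ^N$, supported on at most four points with $\xi_1=0$, such that $|w'|^2=8\Delta/N-2$. This number is even, so $w'\in\Dlat_N$. By~\eqref{eq:sandwich} the vector $w=\xi_1+\sqrt\tau\,w'$ lies in $\Lambda$, and $|w|^2=2\Delta$. Put $\tilde w=J_0w\in\Lambda$. Conjugating $J_0$ by the reflection $I-ww^t/\Delta$ gives
$$J=J_0+(w\tilde w^t-\tilde ww^t)/\Delta .$$
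For $a,b\in\Lambda^*\subset2^{-m/2}\ZZ^N$, every term of
$$\Delta\,a^tJb=\Delta\,a^tJ_0b+(a^tw)(b^t\tilde w)-(a^t\tilde w)(b^tw)$$
is an integer. Among the $N/2\geq8$ points with $\xi_1=1$, choose $p\neq p'$ with $\tilde w(p)=0$. For $a=e_p$ and $b=J_0e_{p'}$ the three terms are $0$, $1$ and $0$.
\end{proof}

\section{Lifting a configuration}\label{sec:lift}
Let $X=\{\pm x_1,\dots,\pm x_t\}\subset\QQ^k$ be a shell for $Q$, with $\lambda=Q[X]$ and $\rho=\rho(X)$. Use the notation of Section~\ref{sec:bw} for this $t$, and choose a rational $s>0$ such that
$$c:=s^2\lambda/\tau\in[\tfrac12,1].$$
For $r\geq1$ we work in $(\RR^N)^r\oplus\RR^k$, and write $v^{(i)}$ for the copy of $v\in\RR^N$ in the $i$-th block. Define
$$Q_r=I_{rN}\oplus Q,\qquad X_r=\{u^{(i)}\pm sx_j: i\leq r,\ j\leq t,\ u\in\cF_j\},\qquad P_r=\gen{X_r}+\Lambda^r .$$
Then $X_r$ is a shell for $Q_r$ of norm $(1+c)\tau$.

\subsection{The defect decreases}
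\begin{lemma}\label{lem:defect}
We have $Q_r[X_r]/\min(P_r,Q_r)\leq\max(1,\frac34\rho)$.
\end{lemma}
\begin{proof}
By looking at the generators, every element of $P_r$ has the form $(v_1,\dots,v_r,sz)$ with
$$v_i\in M,\qquad z=\sum_jn_jx_j,\qquad\sum_i\cl(v_i)=(n_1,\dots,n_t)\bmod2 .$$
Take a nonzero element and let $\nu\tau$ be its norm. We must show that $\nu\geq1+c$ or $\nu\geq\frac4{3\rho}(1+c)$.

If all $v_i$ vanish, then $0\neq z\in2\gen X$ and $\nu\geq4c/\rho\geq\frac4{3\rho}(1+c)$. If at least two $v_i$ are nonzero, then $\nu\geq2\geq1+c$ by Lemma~\ref{lem:classes}. So assume that exactly one $v_i$ is nonzero, and let $\sigma$ be as in that lemma. If $\sigma\notin\{1,2\}$ then again $\nu\geq2$. For the two remaining cases, note that the parallelogram law gives
\begin{equation}\label{eq:par}
Q[z']+\lambda\geq4\lambda/\rho\qquad\text{for all }z'\in x_j+2\gen X,\ z'\neq\pm x_j,
\end{equation}
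since $(z'\pm x_j)/2$ are nonzero vectors of $\gen X$.

Let $\sigma=1$, so that $z\in x_j+2\gen X$ for some $j$. If $z=\pm x_j$ then $\nu\geq1+c$. Otherwise $\nu\geq1+c(4/\rho-1)$ by~\eqref{eq:par}. This is at least $1+c$ when $\rho\leq2$, and at least $\frac2\rho(1+c)$ when $\rho\geq2$, because $c\leq1$.

Let $\sigma=2$, so that $z\in x_j+x_{j'}+2\gen X$ with $j\neq j'$. If $\rho\geq2$ then $\nu\geq\frac{15}8\geq\frac4{3\rho}(1+c)$. If $\rho<2$ then~\eqref{eq:par} shows that $x_{j'}\notin x_j+2\gen X$. Hence $z\neq0$ and $\nu\geq\frac{15}8+\frac c2\geq1+c$.
\end{proof}

\subsection{The configuration stays locked}
Let $J$ be given by Lemma~\ref{lem:twist} for some $\Delta$, and let $O=J\oplus\dots\oplus J$ act on $(\RR^N)^r$. We split a symmetric matrix on $\RR^{rN}\oplus\RR^k$ as $H=\left(\begin{smallmatrix}H_0&B\\B^t&H_1\end{smallmatrix}\right)$. The inequalities $H[x]\geq0$ on $X_r$ read
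\begin{equation}\label{eq:lifted}
H_0[u^{(i)}]\pm2s\,(u^{(i)})^tBx_j+s^2H_1[x_j]\geq0\qquad(u\in\cF_j).
\end{equation}
Averaging over $u$ and $i$, and using Lemma~\ref{lem:frames}, gives
\begin{equation}\label{eq:averaged}
\frac{\tau}{rN}\Tr H_0+s^2H_1[x_j]\geq0 .
\end{equation}
Moreover, if $H_0=0$ and $H_1=0$, then~\eqref{eq:lifted} forces $Bx_j=0$ for all $j$, and so $H=0$.

\begin{lemma}[Dual lift]\label{lem:liftdual}
Let $(Q,X,Y)$ be locked with $Q^{-1}[Y]=2$. Let $Y_r$ consist of $Y$ and the vectors $Ov$ with $v$ a root of $\Dlat_{rN}$. Then $(Q_r,X_r,Y_r)$ is locked, and $\rho(Y_r)=\rho(Y)$.
\end{lemma}
\begin{proof}
The set $Y_r$ is a shell of norm $2$. It generates the orthogonal sum $O\Dlat_{rN}\oplus\gen Y$, which gives the claim on the defect. Let $H$ satisfy~\eqref{eq:dual}. Summing $H_0[Ov]\leq0$ over the roots gives $\Tr H_0\leq0$. By~\eqref{eq:averaged} we have $H_1[x_j]\geq0$ for all $j$. Since also $H_1[Q^{-1}y]\leq0$ on $Y$, we get $H_1=0$. Now~\eqref{eq:averaged} gives $\Tr H_0=0$. So $H_0[Ov]=0$ for every root, hence $H_0=0$ and $H=0$.
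\end{proof}

\begin{lemma}[Symplectic lift]\label{lem:liftsymp}
Let $(Q,\Omega,X)$ be locked with $Q[X]=1$, and take $s=\sqrt\tau$. Put $\Omega_r=O\oplus\Omega$. Let $X_r^+$ consist of $X_r$, the vectors $\sqrt\tau\,v^{(i)}$ with $v$ a root of $\Dlat_N$, and the vectors $u^{(i)}+u'^{(i')}$ with $u,u'\in\cF_1$ and $i\neq i'$. Then $X_r^+\subset P_r$, and $(Q_r,\Omega_r,X_r^+)$ is a locked symplectic configuration.
\end{lemma}
\begin{proof}
The form $Q_r$ is compatible with $\Omega_r$, and all vectors of $X_r^+$ have norm $2\tau$. They lie in $P_r$ by~\eqref{eq:sandwich} and because $u^{(i)}+u'^{(i')}=(u^{(i)}+sx_1)+(u'^{(i')}-sx_1)$.

Let $H$ satisfy~\eqref{eq:symp}. The diagonal blocks of the equation there say that $H_0$ anticommutes with $O$, so $\Tr H_0=0$, and that $H_1\Omega^{-1}Q+Q\Omega^{-1}H_1=0$. By the inequalities for the roots, each of the $r$ diagonal blocks of $H_0$ has nonnegative trace. So these traces vanish, the inequalities are equalities, and the diagonal blocks are zero. An off-diagonal block $H_{ii'}$ of $H_0$ then satisfies $u^tH_{ii'}u'\geq0$ on $\cF_1\times\cF_1$, and is zero too. Now~\eqref{eq:averaged} gives $H_1[x_j]\geq0$ for all $j$, hence $H_1=0$ and $H=0$.
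\end{proof}

\section{Gluing}\label{sec:glue}
Shells of defect $1$ consist of minimal vectors of the lattices they generate. These lattices still have to be enlarged to a dual pair, or to a symplectic lattice, without creating shorter vectors. We do this by averaging over subgroups of a finite group, in the manner of the coding proofs of the Minkowski--Hlawka theorem (see~\cite{Lo}).

\subsection{Random subgroups}
For a finite abelian group $G$ we denote its character group by $\widehat G$, and the annihilator of a subgroup $U$ by $U^\perp\subseteq\widehat G$.

\begin{lemma}\label{lem:subgroup}
Let $G=\bigoplus_i\ZZ/d_i\ZZ$, where every $d_i$ divides $e$ and at least $r'$ of them equal $e$. Let $S\subseteq G\setminus\{0\}$ and $S'\subseteq\widehat G\setminus\{0\}$. If
$$|S|\,2^{-h}+|S'|\,e^h\,2^{-r'}<1$$
for some integer $h\geq1$, then $G$ has a subgroup $U$ with $U\cap S=\emptyset$ and $U^\perp\cap S'=\emptyset$.
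\end{lemma}
\begin{proof}
Let $U$ be the common kernel of $h$ independent uniformly random characters $\chi_1,\dots,\chi_h$. A nonzero element of $G$ lies in $U$ with probability at most $2^{-h}$. The group $U^\perp$ consists of the sums $\sum c_i\chi_i$ with $0\leq c_i<e$. If the $c_i$ are not all zero, such a sum is uniformly distributed on $g\widehat G$, where $g=\gcd(c_1,\dots,c_h)$. As $0<g<e$, this subgroup has at least $2^{r'}$ elements. So a nonzero character lies in $U^\perp$ with probability at most $e^h2^{-r'}$, and a union bound finishes the proof.
\end{proof}

\subsection{From shells to lattices}
The purpose of the matrix $J$ is to provide the many factors of maximal order that Lemma~\ref{lem:subgroup} needs.

\begin{lemma}\label{lem:glue}
Suppose that $\rho(X)=\rho(Y)=1$ in Lemma~\ref{lem:liftdual}, or that $\rho(X)=1$ in Lemma~\ref{lem:liftsymp}. Then $\Delta$ and a positive integer $\kappa$ can be chosen such that, for every sufficiently large $r$, there is a lattice $L$ for which $(L,Q_r)$ is dual-extreme in the first case, and $(L,\kappa Q_r,\kappa\Omega_r)$ is an extreme symplectic lattice in the second.
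\end{lemma}
\begin{proof}
Put $n=rN+k$ and $P=P_r$. Let $P'=\gen{Y_r}$ in the dual case and $P'=\Omega_rP$ in the symplectic case. By Lemma~\ref{lem:defect}, the set $X_r$, respectively $X_r^+$, consists of minimal vectors of $(P,Q_r)$. In the dual case $Y_r$ consists of minimal vectors of $(P',Q_r^{-1})$.

\emph{Elementary divisors.} The lattice $P$ contains $\Lambda^r\oplus2s\gen X$, and its first $rN$ coordinates are integers. Using also $\Lambda^r\subset\Dlat_{rN}$ in the dual case, and $P'^*=\Omega_r^{-1}P^*$ and $O^{-1}=-O$ in the symplectic case, we get
\begin{align*}
\ZZ^{rN}\oplus0\ &\subset\ P^*\ \subset\ (\Lambda^*)^r\oplus C,\\
O\ZZ^{rN}\oplus0\ &\subset\ P'^*\ \subset\ O(\Lambda^*)^r\oplus C'.
\end{align*}
Here $C=(2s\gen X)^*$, and $C'$ is $\gen Y^*$ or $\Omega^{-1}C$. These lattices depend neither on $\Delta$ nor on $r$. Choose for $\Delta$ a positive multiple of $N$ such that $\Delta\,a^tb\in\ZZ$ on $C\times C'$. By Lemma~\ref{lem:twist}, the pairing $\Delta\,a^tb$ is then integral on $P^*\times P'^*$. The same lemma gives one pair of vectors in each block on which it equals $1$, and different blocks are orthogonal. So this pairing has rank at least $r$ modulo every prime, and at least $r$ of its elementary divisors equal $1$.

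There is a positive integer $d$, independent of $r$, such that $P,P'\subset\frac1d\ZZ^n$. Put $\kappa=d^2$ and $e=\kappa\Delta$. The pairing $\kappa\,x^ty$ is integral on $P\times P'$. Let $d_1,\dots,d_n$ be its elementary divisors. Passing to dual bases shows that those of $\Delta\,a^tb$ on $P^*\times P'^*$ are the numbers $e/d_i$. Hence every $d_i$ divides $e$, and at least $r$ of them equal $e$.

\emph{Few short vectors.} The eigenvalues of $Q_r$, the norms of our shells, and the numbers $d$, $e$, $\kappa$ do not depend on $r$. A vector in $\frac1{de}\ZZ^n$ of bounded norm, for $Q_r$ or for $Q_r^{-1}$, has boundedly many nonzero entries, each from a fixed finite set. So the sets $S$ and $S'$ defined below have size polynomial in $r$. For large $r$ they satisfy the inequality of Lemma~\ref{lem:subgroup} with $h=\lceil\sqrt r\,\rceil$ and any $r'\geq r/2$.

\emph{The dual case.} Put $P''=\kappa P'$. Then $P\subset P''^*\subset\frac1eP$ and $P''\subset P^*\subset\frac1eP''$. The group $G=P''^*/P\cong\bigoplus\ZZ/d_i\ZZ$ has character group $P^*/P''$. Let $S$ consist of the classes of the nonzero vectors of $P''^*$ of norm less than $\min(P,Q_r)$. Let $S'$ consist of the classes of the nonzero vectors of $P^*$ whose norm for $Q_r^{-1}$ is less than $\min(P'',Q_r^{-1})$. All these classes are nonzero. Take $U$ from Lemma~\ref{lem:subgroup} and let $L\supset P$ be its preimage. Then $L^*\supset P''$ is the preimage of $U^\perp$. So $X_r$ and $\kappa Y_r$ consist of minimal vectors of $L$ and $L^*$, and Lemma~\ref{lem:criterion} applies.

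\emph{The symplectic case.} The alternating form $\beta(x,x')=\kappa\,x^t\Omega_rx'$ is integral on $P$. Put it in normal form: $P$ has a basis $p_1,\dots,p_{n/2},p'_1,\dots,p'_{n/2}$ whose two halves are isotropic, with $\beta(p_i,p'_j)=0$ for $i\neq j$, and with $\delta_i=\beta(p_i,p_i')$ positive and dividing $\delta_{i+1}$. The $d_i$ are the $\delta_i$, each taken twice. So all $\delta_i$ divide $e$ and at least $r/2$ of them equal $e$. The dual $P^\#\subset\frac1eP$ of $P$ for $\beta$ satisfies $P^\#/P=G\oplus\widehat G$, where $G$ is generated by the $p_i/\delta_i$ and $\widehat G$ by the $p'_i/\delta_i$. Every nonzero vector of $P^\#$ of norm less than $\min(P,Q_r)$ has a nonzero component in $G$ or in $\widehat G$. Collect these components in $S$ and $S'$. Take $U$ from Lemma~\ref{lem:subgroup} and let $L$ be the preimage of $U\oplus U^\perp$. Then $\beta$ is integral and unimodular on $L$, and $\min(L,Q_r)=\min(P,Q_r)$. Lemma~\ref{lem:criterion} applies to $(\kappa Q_r,\kappa\Omega_r,X_r^+)$.
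\end{proof}

\section{Results}\label{sec:results}

\subsection{Dual-extreme lattices}
\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Choose $\alpha>0$ with $F=\QQ(\alpha)$ and start from the configuration of Lemma~\ref{lem:core}. Scale its form so that $Q^{-1}[Y]=2$, and apply Lemma~\ref{lem:liftdual} repeatedly with $r=1$. Each application leaves the defect of the second shell unchanged. By Lemma~\ref{lem:defect}, the defect of the first shell equals $1$ after finitely many steps. Now pass from $(Q,X,Y)$ to $(Q^{-1},Y,X)$, rescale, and do the same again. We reach a locked configuration in which both defects equal $1$. Lemma~\ref{lem:glue} gives a dual-extreme lattice $(L,Q_r)$ for every large $r$.

All scaling factors lie in $K$, so $Q_r$ has entries in $K$. It has a multiple of $D$ or $D^{-1}$ as a diagonal block, so $\theta$ is a ratio of two entries. The field of definition is therefore $K$.

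The product $\pi=Q[X]\cdot Q^{-1}[Y]$ is initially $\alpha$. It is not changed by scaling $Q$ or by exchanging the shells, and a lift replaces it by $2\tau+s^2\pi$. At the end $\gamma'^2=\kappa^2\pi$. So $\gamma'^2=a+b\alpha$ with positive rational $a$ and $b$, and this number generates $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
By~\cite{Be95}, every dual-extreme lattice is similar to one whose Gram matrix has algebraic entries. The converse is Theorem~\ref{thm:dual}.
\end{proof}

Taking $F=K$ shows that the local maxima of $\gamma'$ have unbounded algebraic degree. Taking $F=\QQ$ shows that a rational value of $\gamma'^2$ places no restriction on the field of the lattice.

\subsection{Symplectic lattices and abelian varieties}
\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Start from the configuration of Lemma~\ref{lem:coresymp}. Apply Lemma~\ref{lem:liftsymp} with $r=1$, divide both $Q_1$ and $\Omega_1$ by $2\tau$ to make the norm of the shell $1$ again, and repeat. Since $X_1^+\subset P_1$, Lemma~\ref{lem:defect} shows that the defect equals $1$ after finitely many steps. Lemma~\ref{lem:glue} then gives an extreme symplectic lattice for every large $r$. Its form is the direct sum of a rational form and a rational multiple of $D\oplus D^{-1}$, so its field of definition is $K$.
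\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cm}]
Take $K\neq\QQ$, and let $A$ be the abelian variety of a lattice constructed above. One of the entries $q\in\{\theta,\theta+1\}$ of $D$ has $q^2\notin\QQ$. Consider the coordinate plane that belongs to this entry of $D$ and to the matching entry of $D^{-1}$. It is rational, and the complex structure acts on it by $\left(\begin{smallmatrix}0&-1/q\\q&0\end{smallmatrix}\right)$. Its image in $A$ is therefore an elliptic curve isogenous to $\CC/(\ZZ+iq\ZZ)$.

Schneider's theorem~\cite{Sch} states that $j(z)$ is transcendental whenever $z$ in the upper half-plane is algebraic and not quadratic. This applies to $z=iq$. If $A$ could be defined over $\overline\QQ$, then so could its abelian subvarieties and all elliptic curves isogenous to them, and $j(iq)$ would be algebraic. So $A$ cannot be defined over $\overline\QQ$. The last claim follows because every complex abelian variety with complex multiplication has a model over a number field~\cite{Sh}.
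\end{proof}

\end{document}
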